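\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\def\A{\mathsf{A}}
\def\B{\mathsf{B}}
\def\E{\mathcal{E}}
\def\Cl{\mathcal{C}}

\begin{document}

\title[The Markov trace on the algebra of braids and ties]{A short construction of the Markov trace on the algebra of braids and ties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Aicardi and Juyumaya showed that the algebra of braids and ties has a Markov trace with two free parameters. We give a short proof of their theorem, which uses only the defining relations of the algebra. The trace is written in closed form, as a weighted sum of diagonal entries in a representation on tableaux. It is a trace because a commutator of $2\times2$ matrices is traceless, and the Markov rules follow by listing the places where a new largest entry can be inserted in a tableau.
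\end{abstract}

\maketitle

\section{Introduction}

The algebra of braids and ties $\E_n$, or bt--algebra, was introduced by F. Aicardi and J. Juyumaya \cite{Ju0, AJ0}. It has braid generators $T_i$ and idempotent generators $E_i$, the ties, and it becomes the Hecke algebra when all ties are set equal to $1$. The main result of \cite{AJ}, Theorem 3 there, states that these algebras carry a Markov trace with two free parameters $\A$ and $\B$. This trace yields three--variable invariants of classical, singular and tied links \cite{AJ, AJT}.

\smallbreak

The proof in \cite{AJ} starts from the basis of $\E_n$ found by S. Ryom--Hansen \cite{RH}. Relative traces $\E_n\to\E_{n-1}$ are defined on this basis, and their properties are checked by a long analysis of cases. A second route is to pull back a trace from the Yokonuma--Hecke algebra, cf.\ \cite[Subsection 5.3]{AJ}. It rests either on Juyumaya's trace theorem \cite{Ju}, or on the isomorphism theorem of N. Jacon and L. Poulain d'Andecy \cite{JP} together with the Ocneanu trace \cite{Jo}. It gives the values $\B=1/d$, with $d$ a positive integer, and a further argument is needed to free $\B$. The enhanced Yang--Baxter operators of V. Turaev \cite{Tu} likewise lead to special values of the parameters; see \cite{GR} for the case of several colours.

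\smallbreak

Here we define the trace by one formula, (\ref{formula}) below, for all $\A$ and $\B$ at once, and we verify its properties directly. The proof needs no basis or spanning set of $\E_n$, no previously known trace, and no interpolation. In particular, for $\B=1$ it includes a proof of the existence of the Ocneanu trace.

\smallbreak

Several ingredients come from earlier work. Our representation is, up to conventions, a part of Ryom--Hansen's tensor space \cite{RH}. Checking relations by means of a second, commuting, family of operators is a classical device \cite[Ch.~IV, \S2, Exercise 23]{Bo}, which I. Marin \cite{Ma} applied to generalizations of $\E_n$. The closest result to our formula is due to M.-T. Trinh and N. Williams \cite[\S1.7]{TW}. Using the relative norms of Hoefsmit and Scott, they attach a trace on the Hecke algebra to each descent class of permutations, and they identify the coefficients of the Ocneanu trace among these traces. Up to normalization, this is the case $\B=1$ of (\ref{formula}). Another closed construction for Hecke algebras, by Jucys--Murphy elements, is given in \cite{TZ}. Finally, the product $\prod(1-j\B)$ in our weights occurs, up to a power of $\B$, in W.B.R. Lickorish's formula for a related link invariant \cite[Appendix]{CJKL}; see also \cite{PW}. Our contribution is the formula for the bt--algebra, and the observation that, when it is taken as the definition, each property of the trace can be checked in a few lines.

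\smallbreak

Section \ref{notations} fixes the notation. In Section \ref{algebra} we let $\E_n$ act on tableaux, and in Section \ref{markov} we prove the theorem (Theorem \ref{trace}). The proof is complete at that point. Section \ref{comparisons} shows that our trace is the one defined in \cite{AJ}, and recovers the properties of the relative traces as a consequence.

\section{Notations and background}\label{notations}

\subsection{}
Let $u$ be an indeterminate. The parameters $\A$ and $\B$ may be elements of $\mathbb{C}(u)$ or further indeterminates. All algebras and vector spaces are over the field $F=\mathbb{C}(u)(\A,\B)$. We write $s_i$ for the transposition $(i,\,i+1)$.

\subsection{}
A {\it tableau} of size $n$ is a sequence of nonempty rows of boxes, filled with $1,\ldots,n$, each number being used once. Neither the entries nor the lengths of the rows need be monotone. The sequence of these lengths is the {\it shape}. The tableau $s_it$ is obtained from $t$ by exchanging the entries $i$ and $i+1$.

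Two consecutive boxes of a row are called {\it adjacent}. They form a {\it descent} if the left one has the larger entry, and an {\it ascent} otherwise. A {\it peak} consists of three consecutive boxes of a row with entries $x<y>z$. An {\it inversion} is any pair of boxes in one row such that the left one has the larger entry.

Two tableaux are {\it equivalent} if they differ only in the order of their rows. We denote by $\Cl_n$ the finite set of equivalence classes $[t]$ of tableaux of size $n$.

Let $V_n$ be the vector space having as basis the tableaux of size $n$ (not their classes). If $X$ is an operator on $V_n$, then $X_{t',t}$ denotes the coefficient of $t'$ in $Xt$.

\section{The algebra of braids and ties}\label{algebra}

\subsection{}
We use the presentation of \cite{AJ}.

\begin{definition}
The algebra $\E_n$ is the unital algebra with generators $T_1,\ldots,T_{n-1}$, $E_1,\ldots,E_{n-1}$ and relations
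\begin{align}
T_iT_j&=T_jT_i, \quad E_iT_j=T_jE_i && \text{for } |i-j|>1, \label{far}\\
E_iE_j&=E_jE_i,\quad E_i^2=E_i,\quad E_iT_i=T_iE_i && \text{for all } i,j, \label{ties}\\
E_iE_jT_i&=T_iE_iE_j=E_jT_iE_j && \text{for } |i-j|=1, \label{three}\\
E_iT_jT_i&=T_jT_iE_j && \text{for } |i-j|=1, \label{slide}\\
T_i^2&=1+(u-1)E_i(1+T_i) && \text{for all } i, \label{quadratic}\\
T_iT_jT_i&=T_jT_iT_j && \text{for } |i-j|=1. \label{braid}
\end{align}
\end{definition}

Thus $\E_1=F$. An element of $\E_n$ and its image under the natural homomorphism $\E_n\to\E_{n+1}$ are denoted by the same letter.

\subsection{}
We define operators on $V_n$ by
\begin{align*}
T_it&=\begin{cases} u\,s_it+(u-1)t & \text{if $i+1$ lies to the left of $i$ in the same row of $t$,}\\ s_it & \text{otherwise,}\end{cases}\\
E_it&=\begin{cases} t & \text{if $i$ and $i+1$ lie in the same row of $t$,}\\ 0 & \text{otherwise.}\end{cases}
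\end{align*}
They preserve shapes. Now fix a shape and a pair $p$ of adjacent boxes in it, and let $r$ exchange the entries of these two boxes. On the span of the tableaux of this shape we define
$$
R_pt=\begin{cases} u\,rt+(u-1)t & \text{if $p$ is a descent of $t$,}\\ rt & \text{otherwise.}\end{cases}
$$
The next lemma will give both the braid relation and the trace property.

\begin{lemma}\label{commute}
The operator $R_p$ commutes with every $T_i$ and every $E_i$. If the entries of $t$ in $p$ are $i$ and $i+1$, in either order, then $R_p$ and $T_i$ agree on the plane spanned by $t$ and $s_it=rt$.
\end{lemma}

\begin{proof}
Since $r$ keeps every entry in its row, $R_p$ commutes with $E_i$. The second assertion is read off from the definitions. The plane is stable under both operators, so $R_pT_it=T_iR_pt$ in that case.

For any other $t$, applying $s_i$ does not change whether $p$ is a descent, and applying $r$ does not change whether $i+1$ lies to the left of $i$ in the same row. Write $T_it=(\alpha s_i+\beta)t$ and $R_pt=(\alpha' r+\beta')t$ with scalars $\alpha,\beta,\alpha',\beta'$. As $r$ and $s_i$ commute, both $R_pT_it$ and $T_iR_pt$ are equal to $(\alpha s_i+\beta)(\alpha' r+\beta')t$.
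\end{proof}

\begin{proposition}\label{module}
The operators $T_i$ and $E_i$ make $V_n$ an $\E_n$--module.
\end{proposition}

\begin{proof}
Relations (\ref{far}) and (\ref{ties}) are clear. For $S\subseteq\{1,\ldots,n\}$, let $P_S$ fix the tableaux in which $S$ lies in a single row and kill the others, so that $E_i=P_{\{i,i+1\}}$. In each term of $T_it$, every number lies in the same row as it does in $s_it$. Hence
$$
T_iP_S=P_{s_i(S)}T_i .
$$
It follows that the three members of (\ref{three}) are equal to $P_ST_i$, with $S=\{i,i+1\}\cup\{j,j+1\}$. Relation (\ref{slide}) follows too, since $s_js_i$ sends $\{j,j+1\}$ to $\{i,i+1\}$.

Consider the plane spanned by $t$ and $s_it$. If $i$ and $i+1$ lie in different rows, then $E_i=0$ and $T_i^2=1$ on it. Otherwise $E_i=1$, and $T_i$ has the matrix $\left(\begin{smallmatrix}0&u\\1&u-1\end{smallmatrix}\right)$ for one ordering of the two tableaux, so that $T_i^2=u+(u-1)T_i$. This proves (\ref{quadratic}).

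Finally, put $D=T_iT_{i+1}T_i-T_{i+1}T_iT_{i+1}$. We show that $Dt=0$ by induction on the number of inversions of $t$. If the rows of $t$ are increasing, each factor of the two products acts as the corresponding transposition, and $Dt=s_is_{i+1}s_it-s_{i+1}s_is_{i+1}t=0$. Otherwise $t$ has a descent $p$. Then $t=R_p(rt)$, where $rt$ has one inversion less, and Lemma \ref{commute} gives $Dt=R_pD(rt)=0$.
\end{proof}

\section{Markov trace}\label{markov}

\subsection{}
Put
$$
a=\frac{\A}{u-1},\qquad b=\B-a .
$$
Let $t$ be a tableau with $k$ rows, ${\rm des}(t)$ descents and ${\rm asc}(t)$ ascents. Its {\it weight} is
$$
\mu(t)=\begin{cases} 0 & \text{if $t$ has a peak,}\\ a^{{\rm des}(t)}\,b^{{\rm asc}(t)}\prod_{j=1}^{k-1}(1-j\B) & \text{otherwise.}\end{cases}
$$
Reordering the rows preserves the weight and commutes with the $T_i$'s and the $E_i$'s. So $\mu(t)$ and $X_{t,t}$, for $X\in\E_n$, depend only on the class $[t]$.

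\begin{definition}
The linear map $\rho_n:\E_n\to F$ is given by
\begin{equation}\label{formula}
\rho_n(X)=\sum_{[t]\in\Cl_n}\mu(t)\,X_{t,t}.
\end{equation}
\end{definition}

\begin{example}
The set $\Cl_2$ consists of the class with two rows, the row $12$ and the row $21$. Their weights are $1-\B$, $b$ and $a$, and the corresponding diagonal entries of $T_1^2$ are $1$, $u$ and $u+(u-1)^2$. Hence $\rho_2(T_1^2)=1+(u-1)(\A+\B)$, the value obtained for the Hopf link in \cite[Example 1]{AJ}.
\end{example}

\subsection{}
We now prove the theorem of Aicardi and Juyumaya.

\begin{theorem}\label{trace}
For all $n\ge1$ and $X,Y\in\E_n$ we have:
\begin{enumerate}
\item[(i)] $\rho_n(1)=1$ and $\rho_{n+1}(X)=\rho_n(X)$,
\item[(ii)] $\rho_n(XY)=\rho_n(YX)$,
\item[(iii)] $\rho_{n+1}(XT_n)=\rho_{n+1}(XE_nT_n)=\A\,\rho_n(X)$,
\item[(iv)] $\rho_{n+1}(XE_n)=\B\,\rho_n(X)$.
\end{enumerate}
\end{theorem}

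\begin{proof}
We begin with (ii). It suffices to prove it for all $X$ when $Y$ is a generator. For $Y=E_i$ it is clear, because $E_i$ is a diagonal operator. For $Y=T_i$, put
$$
\delta(t)=(XT_i-T_iX)_{t,t}.
$$
The operator $T_i$ is block diagonal, with a $2\times2$ block for each pair $\{t,s_it\}$. Let $\overline{T}$ and $\overline{X}$ be the submatrices of $T_i$ and $X$ whose rows and columns are indexed by this pair. Then $\delta(t)$ and $\delta(s_it)$ are the diagonal entries of the commutator $[\overline{X},\overline{T}]$, and therefore $\delta(s_it)=-\delta(t)$.

If $i$ and $i+1$ are not in adjacent boxes of $t$, then $t$ and $s_it$ have the same descents, ascents and peaks, so $\mu(s_it)=\mu(t)$. If they fill a pair $p$ of adjacent boxes, then by Lemma \ref{commute} the block diagonal operator $R_p$ also has the block $\overline{T}$ at $\{t,s_it\}$, and it commutes with $X$. Hence $[\overline{X},\overline{T}]=0$ and $\delta(t)=\delta(s_it)=0$. In both cases
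$$
\mu(s_it)\,\delta(s_it)=-\mu(t)\,\delta(t).
$$
Since $s_i$ permutes $\Cl_n$, the sum $\rho_n(XT_i-T_iX)=\sum_{[t]}\mu(t)\delta(t)$ is equal to its own negative, so it is zero.

\smallbreak

We turn to (i), (iii) and (iv). Let $t$ be a tableau of size $n+1$. Let $t'$ be obtained by deleting the box of $n+1$ and closing the gap; a row which becomes empty is discarded. The generators of $\E_n$ leave $n+1$ in its box, and they act on the other entries as if that box were absent. Thus $X_{t,t}=X_{t',t'}$ and $X_{t,s_nt}=0$. Consequently
\begin{align*}
(XT_n)_{t,t}=(XE_nT_n)_{t,t}&=\begin{cases}(u-1)X_{t',t'} & \text{if $n+1$ is left of $n$ in the same row,}\\ 0&\text{otherwise,}\end{cases}\\
(XE_n)_{t,t}&=\begin{cases}X_{t',t'} & \text{if $n+1$ and $n$ are in the same row,}\\ 0&\text{otherwise.}\end{cases}
\end{align*}
Fix a class $[t']\in\Cl_n$ with $k$ rows. The classes $[t]$ lying over it correspond bijectively to the following places for $n+1$:
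$$
\begin{array}{l|l}
\text{place of $n+1$} & \mu(t)\\ \hline
\text{between two adjacent boxes (this creates a peak)} & 0\\
\text{at the left end of one of the $k$ rows} & a\,\mu(t')\\
\text{at the right end of one of the $k$ rows} & b\,\mu(t')\\
\text{alone in a new row} & (1-k\B)\,\mu(t')
\end{array}
$$
So the total contribution of these classes to (\ref{formula}) is $\mu(t')X_{t',t'}$ multiplied by
$$
\begin{array}{ll}
ka+kb+(1-k\B)=1 & \text{for $X$ (all places count),}\\
a+b=\B & \text{for $XE_n$ (the two ends of the row of $n$),}\\
(u-1)a=\A & \text{for $XT_n$ and $XE_nT_n$ (the left end of the row of $n$).}
\end{array}
$$
Summing over $[t']$, we obtain $\rho_{n+1}(X)=\rho_n(X)$, (iv) and (iii). In particular $\rho_n(1)=\rho_1(1)=1$.
\end{proof}

\section{Comparisons}\label{comparisons}

In \cite{AJ} the trace is defined as a composition of relative traces. We check here that this composition is (\ref{formula}). Nothing in this section was used above.

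\subsection{}
To define the relative traces we need the following results of \cite{RH}; see also \cite[Subsection 3.3]{AJ}. For $w$ in the symmetric group $S_n$, let $T_w$ be the product of the $T_i$'s along a reduced expression of $w$. The $T_i$'s are invertible, and for $i<j$ one sets
$$
E_{i,j}=(T_i\cdots T_{j-2})\,E_{j-1}\,(T_i\cdots T_{j-2})^{-1}.
$$
For a set partition $I$ of $\{1,\ldots,n\}$, let $E_I$ be the product of the $E_{i,j}$ with $i<j$ in a common block. Then the elements $T_wE_I$ form a basis of $\E_n$, and
\begin{equation}\label{rules}
T_wE_I=E_{w(I)}T_w,\qquad E_IE_J=E_{I\ast J},
\end{equation}
where $I\ast J$ is the finest partition refined by both $I$ and $J$.

Let $I\backslash n$ be the result of removing $n$ from $I$. For $1\le k<n$, let $\tau_k(I)$ be obtained by merging the blocks of $k$ and $n$ and then removing $n$, and put $C_k=T_{n-2}\cdots T_k$, with $C_{n-1}=1$. The relative trace $\varrho_n:\E_n\to\E_{n-1}$ of \cite[Definition 2]{AJ} is the linear map given, for $w\in S_{n-1}$, by
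\begin{align*}
\varrho_n(T_wE_I)&=\begin{cases}T_wE_{I\backslash n} & \text{if $\{n\}$ is a block of $I$,}\\ \B\,T_wE_{I\backslash n} & \text{otherwise,}\end{cases}\\
\varrho_n(T_wT_{n-1}C_kE_I)&=\A\,T_wC_kE_{\tau_k(I)}.
\end{align*}

\begin{proposition}\label{unique}
Every family of linear maps $\rho_n$ with the properties {\rm (i)--(iv)} satisfies
\begin{equation}\label{adjoint}
\rho_n(ZY)=\rho_{n-1}(Z\varrho_n(Y))\qquad (n\ge2,\ Y\in\E_n,\ Z\in\E_{n-1}).
\end{equation}
Hence the family is unique, and the map $(\ref{formula})$ is equal to $\varrho_2\circ\cdots\circ\varrho_n$.
\end{proposition}

\begin{proof}
Absorbing $T_w$ in $Z$, we may suppose that $Y$ is $E_I$ or $T_{n-1}C_kE_I$. Put $J=I\backslash n$. By (\ref{rules}), either $E_I=E_J$, or $E_I=E_{j,n}E_J$ with $j<n$ in the block of $n$.

Let $Y=E_I$. In the first case (\ref{adjoint}) follows from (i). In the second it follows from (ii) and (iv), because $E_{j,n}$ is conjugate to $E_{n-1}$ by an element of $\E_{n-1}$.

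Let $Y=T_{n-1}E_I$. By (\ref{rules}), $Y$ is equal to $T_{n-1}E_J$, to $E_{n-1}T_{n-1}E_J$, or to $E_{j,n-1}T_{n-1}E_J$ with $j<n-1$. Correspondingly, $\varrho_n(Y)$ is $\A E_J$, $\A E_J$, or $\A E_{j,n-1}E_J$. So (\ref{adjoint}) follows from (ii) and (iii).

For general $k$, the permutation $c=s_{n-2}\cdots s_k$ sends $k$ to $n-1$ and fixes $n$. By (\ref{rules}) we have $Y=T_{n-1}E_{c(I)}C_k$ and $\varrho_n(Y)=\varrho_n(T_{n-1}E_{c(I)})C_k$. By (ii), the claim reduces to the previous case with $C_kZ$ in place of $Z$.
\end{proof}

In particular, (\ref{formula}) can be substituted for the trace in the definitions of the link invariants $\bar\Delta$ and $\bar\Gamma$ of \cite[Section 5]{AJ}.

\subsection{}
The identities from which the theorem was originally deduced, \cite[Theorem 2]{AJ}, now follow from it.

\begin{corollary}
Let $n\ge2$, $X,Z\in\E_{n-1}$, $Y\in\E_n$ and $G\in\{T_{n-1},E_{n-1}\}$, and let $\varrho_1$ be the identity. Then
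$$
\varrho_n(XYZ)=X\varrho_n(Y)Z,\qquad \varrho_{n-1}(\varrho_n(GY))=\varrho_{n-1}(\varrho_n(YG)).
$$
\end{corollary}

\begin{proof}
On basis elements the identities are polynomial in $\A$ and $\B$, so we may take these to be indeterminates. We claim that the bilinear form $(X,Y)\mapsto\rho_m(XY)$ on $\E_m$ is then nondegenerate, for every $m$.

By Proposition \ref{unique}, $\rho_m(E_I)=\B^{m-|I|}$, where $|I|$ is the number of blocks. By (\ref{quadratic}) and (\ref{rules}), the $\mathbb{Z}[u]$--span of the basis is a subring, in which $T_vT_w\equiv T_{vw}$ modulo $u-1$. Hence Proposition \ref{unique} also gives $\rho_m(T_wE_I)\in\A\,\mathbb{Z}[u,\A,\B]$ for $w\ne1$. So the matrix of the values $\rho_m(T_wE_I\cdot E_JT_{v^{-1}})$ specializes, at $u=1$ and $\A=0$, to $(\delta_{v,w}\B^{m-|I\ast J|})$. Divide the row $(w,I)$ by $\B^{m-|I|}$ and set $\B=0$. The entry becomes $1$ if $v=w$ and $J$ refines $I$, and $0$ otherwise. This matrix is unitriangular, which proves the claim.

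For every $W\in\E_{n-1}$, (\ref{adjoint}) and (ii) give
$$
\rho_{n-1}(W\varrho_n(XYZ))=\rho_n(ZWXY)=\rho_{n-1}(WX\varrho_n(Y)Z),
$$
and the first identity follows. The second is trivial for $n=2$, as $\E_2$ is commutative. For $n>2$, pairing its two sides with $W\in\E_{n-2}$ gives $\rho_n(WGY)$ and $\rho_n(WYG)$. These are equal by (ii), because $G$ commutes with $W$.
\end{proof}

\end{document}
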